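\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title[The Riemann xi function in general orthogonal polynomials]{Expansions of the Riemann xi function in general systems of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Romik, continuing work of Tur\'an, expanded the Riemann xi function $\Xi(t)$ in three particular families of orthogonal polynomials. In each case he showed that the series converges in the whole plane, that its coefficients alternate in sign, and that they satisfy an asymptotic formula. We prove that none of this depends on the special structure of those families. Let $w$ be any even weight with finite moments such that $w(t)/t$ is nonincreasing for $t>0$, for instance any even unimodal weight. Then (1) all the coefficients of $\Xi$ in the even orthogonal polynomials of $w$ alternate in sign; (2) the series converges in the whole plane, and its sum is $\Xi$ exactly when the moment problem of $w$ is determinate; and (3) in that case the coefficients have a complete asymptotic expansion, with error bounds that are uniform in $w$. The last two statements only require $w(t)/t^\alpha$ to be nonincreasing for some $\alpha$. For weights of exponential decay we deduce a single elementary formula, which contains Romik's Meixner--Pollaczek and continuous Hahn asymptotics and improves their error terms.
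\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Xi(t)=\xi(\frac12+it)$. The function $\Xi$ is even and entire, and the Riemann hypothesis asserts that its zeros are real. It is the Fourier transform
\begin{equation}\label{eq:fourier}
\Xi(t)=\int_{-\infty}^\infty\Phi(x)e^{itx}\,dx,\qquad
\Phi(x)=2\sum_{m=1}^\infty\bigl(2\pi^2m^4e^{9x/2}-3\pi m^2e^{5x/2}\bigr)e^{-\pi m^2e^{2x}},
\end{equation}
of a positive, even, rapidly decaying kernel \cite[Ch.~X]{titchmarsh}. Wintner \cite{wintner} (see also \cite[Theorem~A]{cnv}) proved that
\begin{equation}\label{eq:wintner}
\Phi'(x)<0\qquad(x>0).
\end{equation}

Tur\'an \cite{turan} proposed studying $\Xi$ through its Hermite expansion, and observed that the coefficients alternate in sign. Romik \cite{romik,romik2} found two more expansions of the same kind. They use the Meixner--Pollaczek polynomials $f_n(x)=P_n^{(3/4)}(x;\pi/2)$ and the continuous Hahn polynomials $g_n(x)=p_n(x;\frac34,\frac34,\frac34,\frac34)$. His main theorems state that
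\begin{equation}\label{eq:romik}
\Xi(t)=\sum_{n=0}^\infty(-1)^nb_{2n}H_{2n}(t)
=\sum_{n=0}^\infty(-1)^nc_{2n}f_{2n}\Bigl(\frac t2\Bigr)
=\sum_{n=0}^\infty(-1)^nd_{2n}g_{2n}\Bigl(\frac t2\Bigr)
\end{equation}
locally uniformly in $\C$, with $b_{2n},c_{2n},d_{2n}>0$, and give the asymptotics of the three sequences. In particular,
\begin{align}
c_{2n}&=\bigl(1+O(n^{-1/10})\bigr)\,16\sqrt2\,\pi^{3/2}\sqrt n\,e^{-4\sqrt{\pi n}},\label{eq:romik-c}\\
d_{2n}&=\bigl(1+O(n^{-1/10})\bigr)\,D\,n^{4/3}e^{-En^{2/3}},\label{eq:romik-d}
\end{align}
where $D=128\cdot2^{1/3}\pi^{2/3}e^{-2\pi/3}/\sqrt3$ and $E=3(4\pi)^{1/3}$. The weights behind \eqref{eq:romik} are
\begin{equation}\label{eq:three}
e^{-t^2},\qquad\bigl|\Gamma\bigl(\tfrac34+\tfrac{it}2\bigr)\bigr|^2,\qquad
\bigl|\Gamma\bigl(\tfrac34+\tfrac{it}2\bigr)\bigr|^4 .
\end{equation}
Each case is proved from an explicit generating function. In \cite[Ch.~7]{romik} Romik asks what the common sign pattern signifies, and whether it carries information about the zeros of $\Xi$.

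\subsection{Our new results}

By a \textbf{weight} we mean an even measurable function $w\ge0$ on $\R$, not almost everywhere zero, with finite moments of all orders. It is \textbf{determinate} if $w(t)\,dt$ is the only positive measure on $\R$ with those moments. Let $p_k$ be its orthonormal polynomials, with positive leading coefficients. The expansion of $\Xi$ associated with $w$ is
\begin{equation}\label{eq:series}
\sum_{n=0}^\infty(-1)^n\gamma_{2n}\,p_{2n}(t),\qquad
\gamma_{2n}=(-1)^n\int_{-\infty}^\infty\Xi(t)p_{2n}(t)w(t)\,dt .
\end{equation}
For $\alpha\ge0$, put
\[
\W_\alpha=\{\text{weights }w:\ t^{-\alpha}w(t)\text{ is nonincreasing on }(0,\infty)\}.
\]
These classes increase with $\alpha$, and involve no assumption of smoothness or of regular decay. The class $\W_0$ consists of all even unimodal weights. It contains the three weights \eqref{eq:three}, and more generally all products $\prod_j|\Gamma(a_j+it/\rho_j)|^2$ with $a_j,\rho_j>0$. It also contains the Freud weights $e^{-|t|^\beta}$, $\beta>0$, and the Legendre weight on any symmetric interval. The union of the classes contains every weight that is positive and differentiable on $(0,\infty)$ and has $tw'(t)/w(t)$ bounded above.

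\begin{thm}[Expansion of $\Xi(t)$ for a general weight]\label{thm:main}
Let $w\in\W_\alpha$.
\begin{enumerate}
\item[(a)] If $\alpha\le1$, then $\gamma_{2n}>0$ for every $n\ge0$.
\item[(b)] For any $\alpha$, the series \eqref{eq:series} converges absolutely and uniformly on compact subsets of $\C$. Its sum is $\Xi(t)$ if and only if $w$ is determinate.
\item[(c)] For any $\alpha$, suppose that $w$ is determinate, and put
\begin{equation}\label{eq:hn}
h_n(y)=\log\left((-1)^n\,\xi\bigl(\tfrac12+y\bigr)\int_{-\infty}^\infty\frac{y\,p_{2n}(t)w(t)}{y^2+t^2}\,dt\right)\qquad(y>0).
\end{equation}
This function is real-valued. For large $n$ it has a largest critical point $y_n$, we have $y_n\to\infty$, and
\[
\gamma_{2n}=\Bigl(1+O\bigl(y_n^{-1}\bigr)\Bigr)\sqrt{\frac2{\pi h_n''(y_n)}}\;e^{h_n(y_n)},
\]
with an implied constant depending only on $\alpha$. In particular, $\gamma_{2n}>0$ for all large $n$.
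\end{enumerate}
\end{thm}

For example, with the weight $e^{-|t|^\beta}$ the signs alternate and the series converges for every $\beta>0$. The sum is $\Xi$ only for $\beta\ge1$, the classical range of determinacy. The results are distributed as follows.

\begin{itemize}
\item \textbf{Section~\ref{sec:signs}} proves (a). It shows that $\sin(xt)/t$ has alternating coefficients for every $w\in\W_1$, so that the sign pattern is a consequence of \eqref{eq:wintner}.
\item \textbf{Section~\ref{sec:conv}} proves (b), with an effective rate of convergence.
\item \textbf{Section~\ref{sec:asym}} proves (c) in the form of a complete asymptotic expansion.
\item \textbf{Section~\ref{sec:exp}} makes (c) elementary for weights of exponential decay. This covers the families $P_n^{(\lambda)}(t/\rho;\pi/2)$ and $p_n(t/\rho;a,b,a,b)$ for all $\lambda,a,b,\rho>0$. The error $O(n^{-1/10})$ becomes $O(n^{-1/2})$ in \eqref{eq:romik-c}, and becomes $O(n^{-2/3})$ in \eqref{eq:romik-d} once $n$ is replaced by $n+\frac12$.
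\item \textbf{Section~\ref{sec:more}} shows that (a) fails for large $\alpha$, and that alternation in all the bases of (a) does not force a function to have real zeros.
\end{itemize}

\subsection{Previous work}

Complete asymptotic expansions are known for the Taylor coefficients of $\Xi$, by Griffin, Ono, Rolen and Zagier \cite{gorz}, and for the Hermite coefficients $b_{2n}$, by O'Sullivan \cite{osullivan}. We claim nothing new for those two sequences. Kuznetsov \cite{kuznetsov} studied a different Meixner--Pollaczek expansion, that of $e^{-\pi t/4}\Xi(t)$. We know of no earlier result of the type of Theorem~\ref{thm:main} for a general class of weights.

Several of our tools are classical. Integrating by parts against a monotone weight is the method of \cite[\S7.2]{szego}, and the energy function in Section~\ref{sec:signs} is of Sonin's type \cite[\S7.31]{szego}. The case $n=0$ of Theorem~\ref{thm:sinc} is the familiar positivity of the sine transform of a decreasing function. For the weight $|t|$ on $[-1,1]$, the integral in that theorem is known to be a positive multiple of $J_{n+1/2}(x/2)^2$; see \cite{gasper} for the use of such squares in positivity proofs. Comparisons like Lemma~\ref{lem:modulus} go back to Duffin and Schaeffer \cite{ds} for Chebyshev polynomials, and appear in \cite{na} for Gegenbauer polynomials. The use of functions of the second kind to expand analytic functions is standard \cite[Ch.~IX]{szego}, and Theorem~\ref{thm:main}(c) is an analogue of Hayman's formula \cite{hayman} for Taylor coefficients. Step~3 in Section~\ref{sec:exp} is a case of Uvarov's transformation \cite{uvarov}.

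\subsection{How to read this paper}

Section~\ref{sec:signs} is elementary and can be read alone. Sections~\ref{sec:conv}--\ref{sec:exp} should be read in order. They use the standard identities collected in Appendix~\ref{app}. Integrals without limits are over $\R$. The letters $C,c$ denote positive constants that may change from line to line. In Sections~\ref{sec:conv} and~\ref{sec:asym}, these and all implied constants depend only on $\alpha$ unless we say otherwise.

\section{The signs of the coefficients}\label{sec:signs}

\subsection{Main results}

\begin{thm}[Alternation for the sine kernel]\label{thm:sinc}
If $w\in\W_1$, then for all $n\ge0$ and $x>0$,
\[
\psi_n(x):=(-1)^n\int\frac{\sin xt}{t}\,p_{2n}(t)w(t)\,dt\ \ge\ 0 .
\]
\end{thm}

\begin{corollary}[Alternation for decreasing kernels]\label{cor:signs}
Let $\Psi$ be even, integrable and continuously differentiable, with $\Psi'<0$ on $(0,\infty)$. Put $F(t)=\int\Psi(x)e^{itx}\,dx$. Then $(-1)^n\int Fp_{2n}w\,dt>0$ for all $w\in\W_1$ and $n\ge0$.
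\end{corollary}

By \eqref{eq:fourier} and \eqref{eq:wintner}, Theorem~\ref{thm:main}(a) is the case $\Psi=\Phi$.

\subsection{Proof of Theorem~\ref{thm:sinc}}

We use the monotonicity of the weight in the following form.

\begin{lem}\label{lem:parts}
Let $w\in\W_\alpha$ and $v(t)=t^{-\alpha}w(t)$. Suppose that $g\in C^1[0,\infty)$, $g\ge0$, $g(0)=0$, and $g'v$ is integrable on $(0,\infty)$. Then $\int_0^\infty g'v\,dt\ge0$.
\end{lem}

\begin{proof}
For $\tau>0$, the set $\{t>0:v(t)>\tau\}$ is an interval with endpoints $0$ and $T_\tau\ge0$. It is bounded because $w$ is integrable. By Fubini's theorem,
$\int_0^\infty g'v\,dt=\int_0^\infty g(T_\tau)\,d\tau\ge0$.
\end{proof}

Fix $x>0$ and put $p=(-1)^np_{2n}$. The zeros of $p$ are real, nonzero and symmetric about the origin. Hence $p(t)=\sum_{j=0}^n(-1)^ja_jt^{2j}$ with all $a_j>0$. The even polynomial
\[
R(t)=\sum_{j=0}^n(-1)^jx^{-2j-2}p^{(2j)}(t)
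\]
has degree $2n$ and satisfies
\[
R''+x^2R=p,\qquad R(0)=\sum_{j=0}^n(2j)!\,a_jx^{-2j-2}>0 .
\]
Thus $U(t)=R(t)-R(0)\cos xt$ solves $U''+x^2U=p$ with $U(0)=U'(0)=0$. Its energy $g=(U')^2+x^2U^2$ is nonnegative, vanishes at $0$, and has derivative
\[
g'(t)=2p(t)U'(t)=2p(t)R'(t)+2xR(0)\,p(t)\sin xt .
\]
Since $g'(t)/t$ is bounded by a polynomial, Lemma~\ref{lem:parts} applies with $\alpha=1$. By evenness it gives
\[
0\le\int\frac{R'(t)}t\,p(t)w(t)\,dt+xR(0)\,\psi_n(x).
\]
The function $R'(t)/t$ is a polynomial of degree less than $2n$, so the integral vanishes by orthogonality. Therefore $\psi_n(x)\ge0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:signs}]
Integration by parts gives $F(t)=-2\int_0^\infty\Psi'(x)\frac{\sin xt}t\,dx$, and $x\Psi'(x)$ is integrable. Hence
\[
(-1)^n\int Fp_{2n}w\,dt=-2\int_0^\infty\Psi'(x)\psi_n(x)\,dx .
\]
The function $\psi_n$ is continuous and nonnegative. It is not identically zero, because $\psi_n'$ is the Fourier transform of $(-1)^np_{2n}w$. So the right-hand side is positive.
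\end{proof}

\section{Convergence of the expansion}\label{sec:conv}

\subsection{Main result}

\begin{thm}[Convergence, with a rate]\label{thm:conv}
Let $w\in\W_\alpha$, $N\ge1$, $r>0$ and $y\ge\max(1,2r)$. Then
\begin{equation}\label{eq:rate}
\sum_{n\ge N}|\gamma_{2n}|\max_{t\in\C,\,|t|\le r}|p_{2n}(t)|
\le C\,\xi\bigl(\tfrac12+y\bigr)\max_{k\in\{2N-1,\,2N\}}\left|\frac{p_k(ir)}{p_k(iy)}\right|.
\end{equation}
If $w$ is determinate, the sum of \eqref{eq:series} is $\Xi$. Otherwise it is an entire function of exponential type zero, different from $\Xi$.
\end{thm}

\subsection{Preliminaries}

The classes $\W_\alpha$ increase, so we assume $\alpha\ge2$ in this section and the next. Put
\begin{equation}\label{eq:PQ}
Z(s)=\xi\bigl(\tfrac12+s\bigr),\qquad P_k(s)=i^{-k}p_k(is),\qquad
Q_k(s)=i^{-k}\int\frac{p_k(t)w(t)}{s-it}\,dt\quad(\re s>0).
\end{equation}
The polynomial $P_k$ has nonnegative coefficients, and by \eqref{eq:G},
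\[
G_k(s):=P_k(s)Q_k(s)=\int\frac{s\,p_k(t)^2w(t)}{s^2+t^2}\,dt .
\]
This has positive real part for $\re s>0$. So $Q_k$ has no zeros there and is positive on $(0,\infty)$. The function in \eqref{eq:hn} is $h_n=\log(ZQ_{2n})$, and it extends analytically to $\re s>\frac12$.

The next lemma replaces the differential or difference equation that a classical family would supply.

\begin{lem}\label{lem:ode}
Let $n\ge1$, and let $t_1,\dots,t_n$ be the positive zeros of $p_{2n}$. There are $\mu_j\ge0$, not all zero, such that $P=P_{2n}$ satisfies
\begin{equation}\label{eq:ode}
P''(s)+\frac\alpha sP'(s)=V(s)P(s),\qquad V(s)=\sum_{j=1}^n\frac{2\mu_j}{s^2+t_j^2}.
\end{equation}
\end{lem}

\begin{proof}
Write $p=p_{2n}$ and $\mu_j=\alpha+t_jp''(t_j)/p'(t_j)$. The rational function $(p''+\alpha p'/t)/p$ is even and vanishes at infinity. Its only possible poles are simple ones at $\pm t_j$, with residues $\pm\mu_j/t_j$. It therefore equals $\sum_j2\mu_j/(t^2-t_j^2)$. Putting $t=is$ gives \eqref{eq:ode}. The left side of \eqref{eq:ode} is positive for $s>0$, so some $\mu_j$ is nonzero.

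Fix $j$ and let $\ell(t)=p(t)/(t^2-t_j^2)$. Lemma~\ref{lem:parts} with $g=t^{\alpha+1}\ell^2$ gives
\[
\int\bigl((\alpha+1)\ell^2+2t\ell\ell'\bigr)w\,dt\ge0 .
\]
The polynomial in parentheses is even, has degree $4n-4$, and vanishes at all zeros of $p$ other than $\pm t_j$. Gauss quadrature at the zeros of $p$ is exact for it and has positive weights. Thus $\alpha+1+2t_j\ell'(t_j)/\ell(t_j)\ge0$. This number is $\mu_j$, because $p'(t_j)=2t_j\ell(t_j)$ and $p''(t_j)=2\ell(t_j)+4t_j\ell'(t_j)$.
\end{proof}

\begin{lem}\label{lem:modulus}
For $n\ge0$ and $s=y+iu$ with $y>0$,
\[
|P_{2n}(s)|\ge\Bigl(\frac y{|s|}\Bigr)^{\alpha/2}P_{2n}(y),\qquad
|Q_{2n}(s)|\le\Bigl(\frac{|s|}y\Bigr)^{2+\alpha/2}Q_{2n}(y).
\]
\end{lem}

\begin{proof}
For the first inequality we may take $n\ge1$ and $u>0$. By \eqref{eq:ode}, the function $W(s)=s^{\alpha/2}P_{2n}(s)$ satisfies
\[
\frac{W''}W=V(s)+\frac{\alpha(\alpha-2)}{4s^2}.
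\]
The right side has nonpositive imaginary part in the quadrant $y,u>0$. Hence
\[
\frac{\partial^2}{\partial y\,\partial u}|W|^2=-2\im\bigl(W''\,\overline W\bigr)\ge0
\]
there. Integrate over $[\epsilon,y]\times[\epsilon,u]$ and let $\epsilon\to0$. Since $W(0)=0$, we get $|W(y+iu)|^2\ge|W(y)|^2+|W(iu)|^2\ge|W(y)|^2$, as claimed.

Next, for real $t$,
\[
\Bigl|s+\frac{t^2}s\Bigr|\ge\re\Bigl(s+\frac{t^2}s\Bigr)=\frac{y(|s|^2+t^2)}{|s|^2}
\ge\frac{y^2}{|s|^2}\Bigl(y+\frac{t^2}y\Bigr).
\]
So $|G_{2n}(s)|\le(|s|/y)^2G_{2n}(y)$, and the second inequality follows from $Q_{2n}=G_{2n}/P_{2n}$.
\end{proof}

\begin{lem}\label{lem:contour}
For $n\ge0$ and $y\ge1$,
\begin{gather}
\gamma_{2n}=\frac1\pi\int e^{h_n(y+iu)}\,du,\label{eq:contour}\\
\bigl|e^{h_n(y+iu)-h_n(y)}\bigr|\le2\Bigl(1+\frac{u^2}{y^2}\Bigr)^{2+\alpha/4}\exp\Bigl(-\frac{u^2}{8(y+|u|)}\Bigr)\qquad(u\in\R).\label{eq:decay}
\end{gather}
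Consequently $|\gamma_{2n}|\le C\sqrt y\,Z(y)Q_{2n}(y)$.
\end{lem}

\begin{proof}
Write $s=y+iu$. The function $Z$ is even and decays exponentially in vertical strips. For real $t$, Cauchy's formula in the strip $|\re s|\le y$ therefore gives
\[
\Xi(t)=Z(it)=\frac1{2\pi}\int Z(s)\Bigl(\frac1{s-it}+\frac1{s+it}\Bigr)du .
\]
Multiplying by $(-1)^np_{2n}(t)w(t)$ and integrating gives \eqref{eq:contour}.

For $a>0$ and $b\in\R$, the product formula for the gamma function yields
\[
2\log\frac{\Gamma(a)}{|\Gamma(a+ib)|}=\sum_{j=0}^\infty\log\Bigl(1+\frac{b^2}{(a+j)^2}\Bigr)
\ge\int_a^\infty\frac{b^2\,dx}{(x+|b|)^2}=\frac{b^2}{a+|b|}.
\]
Take $a=\frac14+\frac y2\le y$ and $b=\frac u2$. We also have $|\zeta(\frac12+s)|\le\zeta(\frac12+y)$ and $|s^2-\frac14|\le2(|s|/y)^2(y^2-\frac14)$. Combining these bounds with Lemma~\ref{lem:modulus} proves \eqref{eq:decay}. The right side of \eqref{eq:decay} has integral $O(\sqrt y)$ over $|u|\le y$ and $O(1)$ over $|u|>y$.
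\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

For $|t|\le r$ we have $|p_k(t)|\le P_k(r)$. By Lemma~\ref{lem:contour}, the left side of \eqref{eq:rate} is thus at most $C\sqrt y\,Z(y)\sum_{k\ge2N}P_k(r)Q_k(y)$. Let $\eta_k$ be the recurrence coefficients (Appendix~\ref{app}), and put
\[
T_k=\eta_k\bigl(P_k(r)Q_{k-1}(y)+P_{k-1}(r)Q_k(y)\bigr)>0 .
\]
The Christoffel--Darboux identity \eqref{eq:CD} gives $T_k-T_{k+1}=(y-r)P_k(r)Q_k(y)$. Telescoping, and then using \eqref{eq:wronskian}, we find
\[
\sum_{k\ge2N}P_k(r)Q_k(y)\le\frac{T_{2N}}{y-r}\le\frac2y\max_{k\in\{2N-1,\,2N\}}\frac{P_k(r)}{P_k(y)} .
\]
This proves \eqref{eq:rate}. In particular \eqref{eq:series} converges absolutely and locally uniformly to an entire function.

We now use two theorems of M.~Riesz \cite[\S\S2.3--2.4]{akhiezer}. In the determinate case, the polynomials are dense in $L^2(w\,dt)$. Since $\Xi$ is bounded on $\R$, the series then converges to $\Xi$ in that space. Its sum agrees with $\Xi$ almost everywhere on $\{w>0\}$, and hence everywhere. In the indeterminate case, $\sum_k|p_k(t)|^2=O_{w,\epsilon}(e^{\epsilon|t|})$ on $\C$ for every $\epsilon>0$. By the inequalities of Bessel and Cauchy--Schwarz, the sum of \eqref{eq:series} then has exponential type zero. It cannot be $\Xi$, because $\log\Xi(iy)\sim\frac12y\log y$. \qed

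\section{An asymptotic formula for the coefficients $\gamma_{2n}$}\label{sec:asym}

\subsection{Main result}

\begin{thm}[Complete asymptotic expansion]\label{thm:asym}
Let $w\in\W_\alpha$ be determinate. For large $n$, the function $h_n$ has a largest critical point $y_n$ on $(0,\infty)$, and $y_n\to\infty$. Put
\[
\Lambda_n=y_n^2h_n''(y_n),\qquad\sigma_m=\frac{y_n^{m-2}h_n^{(m)}(y_n)}{h_n''(y_n)}\quad(m\ge3).
\]
Then $y_n/3\le\Lambda_n\le Cy_n\log y_n$ and $\sigma_m=O_{\alpha,m}(1)$. For each $N\ge1$,
\begin{equation}\label{eq:full}
\gamma_{2n}=\sqrt{\frac2{\pi h_n''(y_n)}}\;e^{h_n(y_n)}
\Biggl(\sum_{j=0}^{N-1}\frac{\kappa_j}{\Lambda_n^j}+O_{\alpha,N}\bigl(\Lambda_n^{-N}\bigr)\Biggr),
\end{equation}
where $\kappa_0=1$, $\kappa_1=\frac18\sigma_4-\frac5{24}\sigma_3^2$, and in general
\[
\kappa_j=\sum_{l=0}^{2j}\frac{(-1)^{j+l}(2j+2l-1)!!}{l!}\,[z^{2j+2l}]\Biggl(\sum_{m\ge3}\frac{\sigma_mz^m}{m!}\Biggr)^{l}.
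\]
\end{thm}

Here $[z^m]$ extracts a Taylor coefficient. Theorem~\ref{thm:main}(c) is the case $N=1$.

\subsection{Proof of Theorem~\ref{thm:asym}}

We first control $h_n$ near the real axis, uniformly in $n$ and $w$. For $n\ge1$, write
\[
L(s)=\frac{P_{2n}'(s)}{P_{2n}(s)}=\sum_{j=1}^n\frac{2s}{s^2+t_j^2}.
\]

\begin{lem}\label{lem:local}
There is $y_*\ge2$, depending only on $\alpha$, such that for $n\ge1$ and $y\ge y_*$,
\begin{gather}
h_n'(y)=\frac12\log\frac y{2\pi}-L(y)+O\Bigl(\frac1y\Bigr),\qquad
\frac1{3y}\le h_n''(y)\le\frac{C(1+L(y))}y,\label{eq:local1}\\
|h_n''(s)|\le Ch_n''(y)\qquad(|s-y|\le y/4).\label{eq:local2}
\end{gather}
\end{lem}

\begin{proof}
Let $\Sigma$ be the sector $|\arg s|\le\pi/8$. For $s\in\Sigma$ and real $t$, we have $|\arg(s^2+t^2)|\le\pi/4$ and $|s^2+t^2|\asymp|s|^2+t^2$. Let $f(s)=\int(s^2+t^2)^{-1}d\nu(t)$, with $\nu$ a nonzero finite positive measure. It follows that on $\Sigma$,
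\begin{equation}\label{eq:stieltjes}
|\arg f(s)|\le\frac\pi4,\qquad|f(s)|\asymp f(|s|),\qquad
|f'(s)|\le C\bigl|f'(|s|)\bigr|\le\frac{2Cf(|s|)}{|s|},
\end{equation}
with absolute constants. Also $f$ and $|f'|$ vary by bounded factors on each interval $[y/2,2y]$. These remarks apply to $G_{2n}(s)/s$, to $L(s)/s$ and to $V(s)$.

In particular, $G_{2n}'/G_{2n}$ and $L'/L$ are $O(1/|s|)$ on $\Sigma$. By \eqref{eq:ode},
\[
V-L^2=L'+\alpha L/s=O(|L|/|s|).
\]
Let $M=\sqrt V$ be the principal square root. Both $L$ and $M$ map $\Sigma$ into $\Sigma$, so $|M+L|\ge|L|$. Hence $M-L=O(1/|s|)$. Now $h_n'=Z'/Z+G_{2n}'/G_{2n}-L$, and Stirling's formula gives
\begin{equation}\label{eq:hprime}
h_n'(s)=\frac12\log\frac s{2\pi}-M(s)+O\Bigl(\frac1{|s|}\Bigr)\qquad(s\in\Sigma,\ \re s\ge1).
\end{equation}
For $y\ge2$, the disc $|s-y|\le y/3$ lies in this region. By Cauchy's estimate,
\[
h_n''(s)=\frac1{2s}-M'(s)+O(y^{-2})\qquad(|s-y|\le y/4).
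\]
The form of $V$ shows that $0<-M'(y)\le M(y)/y$. By \eqref{eq:stieltjes}, the function $M'=V'/(2\sqrt V)$ satisfies $|M'(s)|\le C|M'(y)|$ on the disc. Choose $y_*$ so that the last error term is at most $1/(6y)$ for $y\ge y_*$. Then $h_n''(y)\ge1/(3y)+|M'(y)|$, and all the assertions follow.
\end{proof}

\textbf{Part 1: the saddle point.}
The Gauss quadrature measure on the zeros of $p_{2n}$ has the same moments as $w\,dt$ up to order $4n-1$. By determinacy, these measures converge weakly to $w\,dt$. Since $w>0$ on some interval $(0,\epsilon)$, the number of zeros of $p_{2n}$ in that interval tends to infinity. So for each fixed $y\ge y_*$ we have $L(y)\to\infty$, and thus $h_n'(y)\to-\infty$, as $n\to\infty$.

For fixed $n$, on the other hand, \eqref{eq:local1} shows that $h_n$ is strictly convex on $[y_*,\infty)$ and that $h_n'(y)\to\infty$ as $y\to\infty$. Hence for large $n$ there is exactly one critical point $y_n$ in $[y_*,\infty)$, and $y_n\to\infty$. We have $L(y_n)=O(\log y_n)$, so \eqref{eq:local1} gives the bounds for $\Lambda=\Lambda_n$.

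\textbf{Part 2: the integral.}
Define $\varrho$ by
\[
h_n\bigl(y_n(1+iv)\bigr)-h_n(y_n)=\Lambda\Bigl(-\frac{v^2}2+\varrho(v)\Bigr),\qquad
\text{so that}\quad\varrho(v)=\sum_{m\ge3}\frac{\sigma_m(iv)^m}{m!}.
\]
By \eqref{eq:local2}, $|\varrho''|\le C$ on the disc $|v|\le\frac14$. This bounds the $\sigma_m$. It also gives $\delta=\delta(\alpha)\in(0,\frac18)$ such that $|\varrho(v)|\le C|v|^3\le|v|^2/4$ for $|v|\le\delta$. Use \eqref{eq:contour} with $y=y_n$ and $u=y_nv$, and bound the range $|v|>\delta$ by \eqref{eq:decay}. This gives
\[
\gamma_{2n}=\frac{y_ne^{h_n(y_n)}}\pi\left(\int_{-\delta}^\delta e^{-\Lambda v^2/2+\Lambda\varrho(v)}\,dv+O(e^{-cy_n})\right).
\]
The error term is $O_N(\Lambda^{-N-1/2})$, because $\Lambda\le Cy_n\log y_n$. On $[-\delta,\delta]$,
\[
e^{\Lambda\varrho}=\sum_{l=0}^{2N-1}\frac{\Lambda^l\varrho^l}{l!}+O_N\bigl(\Lambda^{2N}v^{6N}e^{\Lambda v^2/4}\bigr),
\]
and $\varrho^l$ differs from its Taylor polynomial of degree $2N+2l-1$ by $O_N(v^{2N+2l})$. Each of these remainders contributes $O_N(\Lambda^{-N-1/2})$ to the integral. The polynomial terms can be integrated over all of $\R$, at a cost that is exponentially small in $\Lambda$. Odd powers integrate to zero, and $\int v^{2m}e^{-\Lambda v^2/2}dv=\sqrt{2\pi}\,(2m-1)!!\,\Lambda^{-m-1/2}$. Collecting powers of $\Lambda$ gives \eqref{eq:full}. \qed

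\section{Weights of exponential decay}\label{sec:exp}

\subsection{Main results}

In this section constants may depend on the weight. Let $A,\rho>0$ and $\lambda\in\R$, and consider weights satisfying
\begin{equation}\label{eq:type}
w(t)=A\,(1+t^2)^{\lambda-1/2}\exp\left(-\frac{\pi|t|}\rho+O\Bigl(\frac1{1+t^2}\Bigr)\right)\qquad(t\in\R).
\end{equation}
Such weights have an exponential moment, and so are determinate. For $a>0$, Stirling's formula gives $|\Gamma(a+it)|^2=2\pi|t|^{2a-1}e^{-\pi|t|}(1+O(t^{-2}))$. Thus every finite product $\prod_j|\Gamma(a_j+it/\rho_j)|^2$ with $a_j,\rho_j>0$ is an example.

\begin{thm}[Elementary asymptotic formula]\label{thm:exp}
Suppose that $w$ satisfies \eqref{eq:type} and belongs to some $\W_\alpha$. For large $n$, define $x_n>0$ and $Y_n$ by
\[
2\pi e^{2x_n}\sinh\rho x_n=\rho(2n+\lambda),\qquad Y_n=2\pi e^{2x_n}\asymp n^{2/(2+\rho)} .
\]
Then
\[
\gamma_{2n}=\Bigl(1+O\bigl(n^{-\frac2{2+\rho}}\bigr)\Bigr)
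\frac{2(2\pi)^{1/4}\sqrt{A\rho}\;Y_n^{\lambda+5/4}}{\sqrt{\rho\cosh\rho x_n+2\sinh\rho x_n}}\;
e^{-Y_n/2}\Bigl(\tanh\frac{\rho x_n}2\Bigr)^{2n+\lambda}.
\]
\end{thm}

\begin{corollary}[The coefficients $c_{2n}$ and $d_{2n}$]\label{cor:romik}
As $n\to\infty$,
\begin{align*}
c_{2n}&=\bigl(1+O(n^{-1/2})\bigr)\,16\sqrt2\,\pi^{3/2}\sqrt n\,e^{-4\sqrt{\pi n}},\\
d_{2n}&=\bigl(1+O(n^{-2/3})\bigr)\,D\bigl(n+\tfrac12\bigr)^{4/3}e^{-E(n+1/2)^{2/3}}.
\end{align*}
In particular, the error term in \eqref{eq:romik-d} equals $-(4\pi)^{1/3}n^{-1/3}+O(n^{-2/3})$.
\end{corollary}

\subsection{The functions of the second kind}

Multiplying $w$ by $A$ multiplies $Q_k$ and $\gamma_{2n}$ by $\sqrt A$, so we take $A=1$. Fix $\rho$, and say that a weight satisfying \eqref{eq:type} has \textbf{type $\lambda$}. For $K,y>0$, put
\begin{gather*}
I(K,y)=\min_{x>0}\Bigl(yx-K\log\tanh\frac{\rho x}2\Bigr),\\
\Omega(K,y)=\sqrt{2\pi}\;y^{-1/2}(y^2+\rho^2K^2)^{-1/4}e^{-I(K,y)} .
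\end{gather*}
The minimum is attained where $y\sinh\rho x=\rho K$, and therefore
\begin{equation}\label{eq:Ideriv}
\frac{\partial I}{\partial y}=\frac1\rho\arsinh\frac{\rho K}y,\qquad
\frac{\partial I}{\partial K}=\arsinh\frac y{\rho K}.
\end{equation}
The next result needs no monotonicity of the weight.

\begin{prop}\label{prop:Q}
For every weight of type $\lambda$ there is $a\ge2|\lambda|+2$ such that
\begin{equation}\label{eq:Qasym}
Q_k(y)=e^{O(1/y)}\,y^\lambda\,\Omega(k+\lambda,y)\qquad\text{uniformly for }a\le y\le k/a .
\end{equation}
\end{prop}

\begin{proof}
Write $m_k=Q_k/Q_{k-1}$. By \eqref{eq:Ideriv}, any weight that satisfies \eqref{eq:Qasym} also satisfies
\begin{equation}\label{eq:ratio}
m_k(y)\asymp1\qquad(a\le y\le(k-1)/a).
\end{equation}
The proposition follows from the three steps below. We may enlarge $a$ at the end of each step.

\textbf{Step 1: one weight of each type $\lambda>0$ satisfies \eqref{eq:Qasym}.}
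Take $w(t)=\frac1{2\pi}\rho^{2\lambda-1}|\Gamma(\lambda+it/\rho)|^2$ and $K=k+\lambda$. By \eqref{eq:MP},
\[
Q_k(y)=\rho^\lambda\sqrt{\frac{\Gamma(k+2\lambda)}{k!}}\int_0^\infty\frac{e^{-y\phi(x)}}{(\sinh\rho x)^\lambda}\,dx,\qquad
\phi(x)=x-\frac Ky\log\tanh\frac{\rho x}2 .
\]
Define $x_0$ by $y\sinh\rho x_0=\rho K$. Then $\phi'(x)=1-\sinh\rho x_0/\sinh\rho x$ and $\phi''(x_0)=\rho\coth\rho x_0$. If $a$ is large, then $x_0\ge2$. On $|x-x_0|\le1$ we then have $\phi''\asymp1$, and each derivative of $\phi$ and of $(\sinh\rho x_0/\sinh\rho x)^\lambda$ is bounded uniformly in $k$ and $y$.

The integrand is a constant multiple of $e^{-yx}\tanh^k(\rho x/2)\cosh^{-2\lambda}(\rho x/2)$, which is log-concave. Hence the range $|x-x_0|>1$ has relative contribution $O(e^{-cy})$. Laplace's method now gives, uniformly,
\[
Q_k(y)=e^{O(1/y)}\rho^\lambda K^{\lambda-1/2}\Bigl(\frac y{\rho K}\Bigr)^\lambda
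\sqrt{\frac{2\pi}{y\rho\coth\rho x_0}}\;e^{-I(K,y)} .
\]
This is \eqref{eq:Qasym}, since $\rho K\coth\rho x_0=(y^2+\rho^2K^2)^{1/2}$.

\textbf{Step 2: if one weight $w_0$ of type $\lambda$ satisfies \eqref{eq:Qasym}, then all do.}
Any other is $w_0e^g$, with $g$ even and $|g(t)|\le C/(1+t^2)$. Put $w_\theta=w_0e^{\theta g}$ for $0\le\theta\le1$. Below, all quantities refer to $w_\theta$, and a dot denotes $\partial/\partial\theta$. The moments are smooth in $\theta$, and hence so is $p_k$. Differentiating the orthonormality relations gives
\[
\dot p_k=-\sum_{j<k}p_j\int gp_kp_jw_\theta\,dt-\frac{p_k}2\int gp_k^2w_\theta\,dt .
\]
Since $P_j(it)=i^jp_j(t)$, it follows that
\[
i^k\dot Q_k(y)=\int\Biggl(\frac1{y-it}-\sum_{j<k}P_j(it)Q_j(y)\Biggr)gp_kw_\theta\,dt-\frac{i^kQ_k(y)}2\int gp_k^2w_\theta\,dt .
\]
We evaluate the bracket by \eqref{eq:CD} and use the evenness of $g$. For $k\ge1$ this gives
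\begin{equation}\label{eq:variation}
\frac{\dot Q_k(y)}{Q_k(y)}=\frac{\eta_k}{m_k(y)}\int\frac{y\,gp_k^2w_\theta}{y^2+t^2}\,dt
-i\eta_k\int\frac{gp_kp_{k-1}w_\theta}{y-it}\,dt-\frac12\int gp_k^2w_\theta\,dt .
\end{equation}

We estimate \eqref{eq:variation} twice, using the inequalities \eqref{eq:ineqs} and the bound $\int|g|p_j^2w_\theta\,dt\le CG_j(a)$. By Cauchy--Schwarz, the middle term has modulus at most
\[
\frac Cy\,\eta_k\sqrt{G_k(a)G_{k-1}(a)}\le\frac Cy .
\]
The first term has modulus at most $\|g\|_\infty\eta_kG_k(y)/m_k(y)\le\|g\|_\infty$, and the third at most $\|g\|_\infty$. So for $y\ge1$, the value $Q_k(y)$ changes by a bounded factor as $\theta$ varies. Therefore \eqref{eq:ratio} holds uniformly in $\theta$.

In the range of \eqref{eq:ratio}, the first and third terms are then bounded respectively by
\[
\frac{C\eta_kG_k(a)}{y\,m_k(y)}\le\frac{Cm_k(a)}{y\,m_k(y)}
\qquad\text{and}\qquad
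CG_k(a)\le\frac{Cm_k(a)}{\eta_k}\le\frac{Cm_k(a)}{y\,m_k(y)} .
\]
Both are $O(1/y)$. Integrating \eqref{eq:variation} over $\theta$ transfers \eqref{eq:Qasym} from $w_0$ to $w_1$.

\textbf{Step 3: passing from type $\lambda$ to type $\lambda-1$.}
Let $w$ have type $\lambda$ and satisfy \eqref{eq:Qasym}. The weight $w^*=w/(a^2+t^2)$ has type $\lambda-1$. For $k\ge2$, put
\[
q=p_k+\omega p_{k-2},\qquad\omega=Q_k(a)/Q_{k-2}(a).
\]
Then $\int qw/(a\pm it)\,dt=0$, and $q$ is $w$-orthogonal to polynomials of degree less than $k-2$. By partial fractions, $q$ is $w^*$-orthogonal to polynomials of degree less than $k$. Comparing leading coefficients in the same way gives $\int q^2w^*dt=\omega/(\eta_k\eta_{k-1})$. Decomposing $1/((y-it)(a^2+t^2))$, we obtain, for $y>a$,
\[
Q_k^*(y)=\sqrt{\frac{\eta_k\eta_{k-1}}\omega}\;\frac{\omega Q_{k-2}(y)-Q_k(y)}{y^2-a^2},
\]
where $Q_k^*$ belongs to $w^*$. By \eqref{eq:rec}, $\eta_kQ_k(y)=\eta_{k-1}Q_{k-2}(y)-yQ_{k-1}(y)$, and in particular $\eta_k\omega=\eta_{k-1}-am_{k-1}(a)$. Thus
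\[
Q_k^*(y)=\Bigl(1-\frac{am_{k-1}(a)}{\eta_{k-1}}\Bigr)^{-1/2}\;
\frac{y-am_{k-1}(a)/m_{k-1}(y)}{y^2-a^2}\;Q_{k-1}(y).
\]
Now use \eqref{eq:ratio} and $\eta_{k-1}\ge ym_{k-1}(y)$. For large $y\le(k-2)/a$ we get
\[
Q_k^*(y)=e^{O(1/y)}y^{-1}Q_{k-1}(y)=e^{O(1/y)}y^{\lambda-1}\Omega(k+\lambda-1,y).
\]
This is \eqref{eq:Qasym} for $w^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

Write $K=2n+\lambda$ and $Y=Y_n$, so that $Y\to\infty$ and $Y=o(n)$. By Stirling's formula,
\[
Z(y)=e^{O(1/y)}(\pi/2)^{1/4}y^{7/4}\bigl(y/(2\pi e)\bigr)^{y/2}.
\]
Proposition~\ref{prop:Q} therefore gives
\begin{equation}\label{eq:SB}
h_n(y)=S(y)+B(y)+O(1/Y)\qquad(Y/2\le y\le2Y),
\end{equation}
where
\[
S(y)=\frac y2\log\frac y{2\pi e}-I(K,y),\qquad
e^{B(y)}=\frac{(\pi/2)^{1/4}\sqrt{2\pi}\;y^{\lambda+5/4}}{(y^2+\rho^2K^2)^{1/4}} .
\]
By \eqref{eq:Ideriv}, $S'(Y)=0$ and
\[
S''(y)=\frac1{2y}+\frac K{y\sqrt{y^2+\rho^2K^2}}.
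\]
On $[Y/2,2Y]$ we thus have $S''\asymp1/Y$ and $S^{(j)}=O(Y^{1-j})$ for $j=3,4$. Also $B^{(j)}=O(Y^{-j})$ for $1\le j\le4$.

For a large constant $d$, \eqref{eq:SB} now gives $h_n(Y\pm d)>h_n(Y)$. By convexity, $y_n=Y+O(1)$, and hence $h_n(y_n)=S(Y)+B(Y)+O(1/Y)$.

To find $h_n''(y_n)$, consider the second difference quotient
\[
Y^{-1}\bigl(h_n(y_n+\sqrt Y)-2h_n(y_n)+h_n(y_n-\sqrt Y)\bigr).
\]
By \eqref{eq:local2} and Cauchy's estimate, $h_n^{(4)}=O(h_n''(y_n)/Y^2)$ on the interval involved. So the quotient equals $h_n''(y_n)(1+O(1/Y))$. By \eqref{eq:SB}, it also equals $S''(Y)+O(Y^{-2})$. Thus $h_n''(y_n)=S''(Y)(1+O(1/Y))$, and Theorem~\ref{thm:asym} gives
\[
\gamma_{2n}=\bigl(1+O(1/Y)\bigr)\sqrt{\frac2{\pi S''(Y)}}\;e^{S(Y)+B(Y)} .
\]
The theorem follows on substituting $(Y^2+\rho^2K^2)^{1/2}=Y\cosh\rho x_n$ and
\[
S(Y)=-\frac Y2+K\log\tanh\frac{\rho x_n}2,\qquad
S''(Y)=\frac{\rho\cosh\rho x_n+2\sinh\rho x_n}{2\rho Y\cosh\rho x_n}.
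\]
\qed

\begin{proof}[Proof of Corollary~\ref{cor:romik}]
The weight $|\Gamma(\frac34+\frac{it}2)|^2$ has $A=\sqrt2\,\pi$, $\rho=2$ and $\lambda=\frac34$. With $X=e^{2x_n}$ we have $\pi(X^2-1)=4n+\frac32$, so $X=2\sqrt{n/\pi}+O(n^{-1/2})$. The last two factors in Theorem~\ref{thm:exp} together have logarithm
\[
-\pi X+\bigl(2n+\tfrac34\bigr)\log\frac{X-1}{X+1}=-4\sqrt{\pi n}+O(n^{-1/2}).
\]
The fraction before them is $32\pi^2n^{3/4}(1+O(1/n))$. By Appendix~\ref{app}, the squared norm of $f_{2n}(t/2)$ is $2\pi\sqrt n\,(1+O(1/n))$. Dividing $\gamma_{2n}$ by the norm gives $c_{2n}$.

The weight $|\Gamma(\frac34+\frac{it}2)|^4$ has $A=2\pi^2$, $\rho=1$ and $\lambda=1$. With $X=e^{x_n}$ we have $\pi(X^3-X)=2n+1$, so $X^2=((2n+1)/\pi)^{2/3}+\frac23+O(n^{-2/3})$. The corresponding logarithm is
\[
-\pi X^2+\pi(X^3-X)\log\frac{X-1}{X+1}=-3\pi X^2+\frac{4\pi}3+O(X^{-2}),
\]
which equals $-E(n+\frac12)^{2/3}-\frac{2\pi}3+O(n^{-2/3})$. The fraction is $\frac{4\pi}{\sqrt3}(2\pi)^{5/2}X^4(1+O(X^{-2}))$. The squared norm of $g_{2n}(t/2)$ is $\pi^3/8$ \cite[Appendix~A]{romik}, and dividing by the norm gives $d_{2n}$.
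\end{proof}

\section{Additional results}\label{sec:more}

\subsection{The role of the hypothesis on the weight}

Let $z_1=14.13\ldots$ be the first positive zero of $\Xi$. We use the classical numerical facts that $z_1$ is simple and that all zeros other than $\pm z_1$ satisfy $|\re z|>21$ \cite[Ch.~XV]{titchmarsh}.

\begin{prop}\label{prop:sharp}
\textup{(i)} Theorem~\ref{thm:sinc} is false in $\W_\alpha$ for every $\alpha>1$.

\textup{(ii)} Theorem~\ref{thm:main}\textup{(a)} is false in $\W_\alpha$ for all sufficiently large $\alpha$.

\textup{(iii)} Let $T>0$. The inequalities $\gamma_{2n}>0$ hold for all $n$ and all weights supported in $[-T,T]$ if and only if $T\le z_1$.
\end{prop}

\begin{proof}
(i) Take $w=|t|^\alpha$ on $[-2\pi,2\pi]$. Then $\psi_0(1)$ is a positive multiple of
\[
\int_0^\pi\bigl(t^{\alpha-1}-(t+\pi)^{\alpha-1}\bigr)\sin t\,dt<0 .
\]

(ii) Take $w=|t|^\alpha$ on $[-T,T]$, where $z_1<T<21$, so that $\Xi(T)<0$. As $\alpha\to\infty$ the normalized weight concentrates at $\pm T$, and so $\gamma_0<0$ for large $\alpha$. This also proves necessity in (iii).

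(iii) Put $\Theta(\tau)=\Xi(\sqrt\tau)$, an entire function of order $\frac12$. By Hadamard's theorem,
\[
\Theta(z_1^2-\sigma)=\Xi(0)\prod_z\frac{z^2-z_1^2+\sigma}{z^2},
\]
the product being over the zeros of $\Xi$ with $\re z>0$. Since $|\im z|<\frac12$, all of them satisfy $\re z^2\ge z_1^2$. Grouping conjugate factors, we see that the product has nonnegative Taylor coefficients in $\sigma$. It is not a polynomial, so $(-1)^n\Theta^{(n)}>0$ on $[0,z_1^2)$.

Now let $T\le z_1$, and let $R$ be the polynomial of degree less than $n$ that interpolates $\Theta$ at $t_1^2,\dots,t_n^2$. For $|t|<T$ there is $\tau\in[0,z_1^2)$ with
\[
\Xi(t)-R(t^2)=\frac{\Theta^{(n)}(\tau)}{n!}\prod_{j=1}^n(t^2-t_j^2).
\]
Multiplying by $(-1)^np_{2n}w$ and integrating gives $\gamma_{2n}>0$.
\end{proof}

Theorem~\ref{thm:main}(b) does not extend to all determinate symmetric measures either. For a measure with rapidly decreasing masses at the real zeros of $\Xi$, every coefficient vanishes.

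\subsection{Alternation and the zeros}

Our last result bears on Romik's question.

\begin{prop}
For each $\tau>0$, the function $F_\tau(t)=\int e^{-\tau x^2}\Phi(x)e^{itx}\,dx$ satisfies $(-1)^n\int F_\tau p_{2n}w\,dt>0$ for all $w\in\W_1$ and $n\ge0$, and yet has non-real zeros.
\end{prop}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:signs}. The second is the theorem of Rodgers and Tao \cite{rt} that the de Bruijn--Newman constant is nonnegative.
\end{proof}

So alternation, even in all these bases at once, cannot by itself imply that the zeros are real.

\section{Final remarks}

For even unimodal weights, Theorem~\ref{thm:main} settles the signs and the convergence of the expansion, and gives the size of the coefficients whenever the expansion represents $\Xi$. We have not resolved the following questions, which lie beyond that class.

\begin{enumerate}
\item Let $\alpha^*$ be the supremum of those $\alpha$ for which $\gamma_{2n}>0$ for all $n$ and all $w\in\W_\alpha$. We have shown that $1\le\alpha^*<\infty$. What is its value? By Proposition~\ref{prop:sharp}(i), a larger lower bound must use more about $\Phi$ than its monotonicity.
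\item Does Theorem~\ref{thm:main}(b) hold for unimodal weights that are not even?
\end{enumerate}

\appendix

\section{Orthogonal polynomials}\label{app}

\subsection{Functions of the second kind}

Let $w$ be any weight. Its recurrence is $tp_k=\eta_{k+1}p_{k+1}+\eta_kp_{k-1}$, with $\eta_k>0$ for $k\ge1$ and $p_{-1}=0$. Define $P_k$ and $Q_k$ by \eqref{eq:PQ}.

\begin{enumerate}
\item \emph{Recurrences.} Substitution gives
\begin{equation}\label{eq:rec}
sP_k=\eta_{k+1}P_{k+1}-\eta_kP_{k-1},\qquad sQ_k=\eta_kQ_{k-1}-\eta_{k+1}Q_{k+1},
\end{equation}
where for $k=0$ we read $\eta_0P_{-1}=0$ and $\eta_0Q_{-1}=1/p_0$. In particular $P_k$ has nonnegative coefficients.

\item \emph{Product formula.} The quotient $(p_k(t)-p_k(-is))/(s-it)$ is a polynomial in $t$ of degree less than $k$, and $p_k(-is)=i^{-k}P_k(s)$. By orthogonality,
\begin{equation}\label{eq:G}
G_k(s)=P_k(s)Q_k(s)=\int\frac{p_k^2w}{s-it}\,dt=\int\frac{s\,p_k^2w}{s^2+t^2}\,dt .
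\end{equation}

\item \emph{Christoffel--Darboux identity.} Induction from \eqref{eq:rec} gives, for $k\ge1$ and $r\in\C$,
\begin{equation}\label{eq:CD}
1-(s-r)\sum_{j<k}P_j(r)Q_j(s)=\eta_k\bigl(P_k(r)Q_{k-1}(s)+P_{k-1}(r)Q_k(s)\bigr).
\end{equation}
For $r=s$ this becomes
\begin{equation}\label{eq:wronskian}
\eta_kP_kQ_{k-1}+\eta_kP_{k-1}Q_k=1 .
\end{equation}

\item \emph{Inequalities.} At $s=y>0$ both terms in \eqref{eq:wronskian} are positive. With $m_k=Q_k/Q_{k-1}$, this and \eqref{eq:rec} give
\begin{equation}\label{eq:ineqs}
\eta_kG_k(y)\le m_k(y),\qquad\eta_k^2G_k(y)G_{k-1}(y)\le\tfrac14,\qquad y\,m_k(y)\le\eta_k .
\end{equation}
\end{enumerate}

\subsection{The symmetric Meixner--Pollaczek polynomials}

Let $\lambda,\rho>0$. By \cite[\S9.7]{kls}, the polynomials $P_k^{(\lambda)}(t/\rho;\pi/2)$ are orthogonal for $w(t)=\frac1{2\pi}\rho^{2\lambda-1}|\Gamma(\lambda+it/\rho)|^2$, with squared norms $(\rho/2)^{2\lambda}\Gamma(k+2\lambda)/k!$. Their generating function is $(1-iz)^{-\lambda+it/\rho}(1+iz)^{-\lambda-it/\rho}$. As in \cite{romik}, we put $z=i\tanh(\rho x/2)$ and obtain
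\[
e^{itx}=\Bigl(\cosh\frac{\rho x}2\Bigr)^{-2\lambda}\sum_{k=0}^\infty\Bigl(i\tanh\frac{\rho x}2\Bigr)^kP_k^{(\lambda)}\Bigl(\frac t\rho;\frac\pi2\Bigr).
\]
For real $x$ this converges in $L^2(w\,dt)$, so it determines $\int e^{itx}p_kw\,dt$. Since $1/(y-it)=\int_0^\infty e^{-yx}e^{itx}dx$, it follows that
\begin{equation}\label{eq:MP}
Q_k(y)=\rho^\lambda\sqrt{\frac{\Gamma(k+2\lambda)}{k!}}\int_0^\infty e^{-yx}\,\frac{\tanh^{k+\lambda}(\rho x/2)}{(\sinh\rho x)^\lambda}\,dx .
\end{equation}

\end{document}
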